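\documentclass[preprint,prd,noshowpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Hawking and Unruh temperatures in four dimensions:\\ backscattering and the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An Unruh-DeWitt detector held at radius $R$ outside a four dimensional Schwarzschild black hole, in the Unruh vacuum of a massless scalar field, settles at a temperature $T$ that depends on its energy gap. We prove that $a/2\pi<T<(R/2M)^2\,a/2\pi$ for every gap and every $R>2M$, where $a$ is the proper acceleration. All partial waves and all backscattering are included. The detector is therefore always hotter than an equally accelerated detector in the Minkowski vacuum, and the ratio of the two temperatures tends to one at the horizon, uniformly in the gap. This establishes in four dimensions the thermometer test of the equivalence principle that Singleton and Wilburn derived in two.
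\end{abstract}

\maketitle

{\bf Introduction:} According to the equivalence principle, the occupant of a small laboratory cannot tell whether it is supported in a gravitational field or accelerated through empty space. Singleton and Wilburn \cite{sw} proposed deciding the matter with a thermometer. In two dimensions a detector held outside a black hole reads the blue shifted Hawking temperature $T_H$, which exceeds the Unruh temperature $T_U=a/2\pi$ of its acceleration. Here we take up the four dimensional problem in the Unruh vacuum, the state left by gravitational collapse \cite{unruh,gralla}. The detector now reads a gap dependent temperature $T$ below $T_H$, and far from the hole it can read much less. We show that it nevertheless reads more than $T_U$, at every radius and for every gap.

The outcome is not obvious, because in four dimensions the detector sees a cold sky as well as a hot hole. The radiation is diluted as $1/R^2$, which is also the rate at which the acceleration falls. At zero gap the ratio $T/T_U$ in fact tends to one at infinity as well as at the horizon. Nor can the question be settled mode by mode. Near the horizon each outgoing partial wave almost vanishes at infinitely many radii, so one has to control the whole sum.

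Crispino, Higuchi and Matsas \cite{comment} objected to \cite{sw} that the response in the Unruh vacuum depends crucially on the dimension. It was later argued \cite{sw2} that a greybody factor does not change the temperature in the Planck factor. Dividing out that factor, however, requires knowledge of the geometry, whereas our $T$ is read directly from the detector. The four dimensional response is known asymptotically near the horizon and at infinity \cite{candelas}, exactly at zero gap \cite{hms}, and numerically at chosen radii and gaps \cite{hlo}. Relaxation to a gap dependent temperature is discussed in \cite{yu}. We know of no earlier proof of $T>T_U$ covering all radii and gaps.

{\bf Detector temperature in four dimensions:} We set $G=c=\hbar=k_B=1$. A stationary two level detector with gap $E>0$ is weakly coupled to a massless scalar field. Its excitation and de-excitation rates are proportional to ${\cal F}(E)$ and ${\cal F}(-E)$, where ${\cal F}(E)=\int e^{-iE\tau}G^+(\tau)\,d\tau$ and $G^+$ is the Wightman function on its path. Its steady populations are thermal at the temperature $T$ defined by
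\begin{equation}
e^{E/T}={\cal F}(-E)/{\cal F}(E).
\end{equation}

{\underline {\it Rindler space-time:}} For uniform acceleration in the Minkowski vacuum, ${\cal F}(E)=(E/2\pi)(e^{2\pi E/a}-1)^{-1}$. Thus $T=T_U$ for every gap.

{\underline {\it Schwarzschild space-time:}} From now on $2M=1$, so the detector sits at $r=R/2M$. Put
$$
f=1-\frac1r,\quad \Delta=r(r-1),\quad z=2r-1,\quad x=r+\ln(r-1),\quad \xi=\ln f,\quad \lambda=l(l+1).
$$
A prime denotes $d/dr$, and $D=d/d\xi=\Delta\,d/dr$. We have $a=1/(2r^2\sqrt f)$ and $T_H=r^2T_U$. The detector couples to modes of frequency $\omega=E\sqrt f$. Their radial functions $\chi=\psi/r$ obey the equivalent equations
\begin{equation}
D^2\chi+\Omega\chi=0,\quad \Omega=\omega^2r^4-\lambda\Delta;\qquad
\psi_{xx}=(V-\omega^2)\psi,\quad V=\frac{f}{r^2}\Big(\lambda+\frac1r\Big).
\end{equation}
Let $\psi_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$, let $N_\pm=|\chi_\pm|^2$, and let $\Gamma_l$ be the transmission probability. Flux conservation and the Wronskian of $\psi_\pm$ give
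\begin{gather}
D^2|\chi_\pm|=(\omega^2/N_\pm^2-\Omega)|\chi_\pm| ,\label{amp}\\
4\omega^2/\Gamma_l\ge\big(|\psi_+|\,|\psi_-|_x-|\psi_-|\,|\psi_+|_x\big)^2+4\omega^2 .\label{wron}
\end{gather}
The modes coming in from infinity and up from the horizon have squared moduli $I_l=\Gamma_lN_-$ and $U_l=\Gamma_lN_+$. With $I=\sum(2l+1)I_l$ and $U=\sum(2l+1)U_l$, the response in the Unruh vacuum is \cite{candelas,hlo}
\begin{equation}
\label{resp}
{\cal F}(E)=\frac{1}{8\pi E}\,\frac{U}{e^{4\pi\omega}-1},\qquad
{\cal F}(-E)=\frac{1}{8\pi E}\Big[\frac{U}{1-e^{-4\pi\omega}}+I\Big].
\end{equation}
Our result is that {\it for all $E>0$ and all $R>2M$}
\begin{equation}
\label{main}
\frac{a}{2\pi}<T<\Big(\frac{R}{2M}\Big)^2\frac{a}{2\pi}.
\end{equation}
The upper bound just says that $I>0$. For the lower bound define
$$
y=4\pi\omega(r^2-1),\qquad g=\frac{4\pi\omega}{1-e^{-4\pi\omega}},\qquad G(y)=\frac{e^y-1}{y}\ge e^{y/2},\qquad X=(r^2-1)\,g\,G(y).
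$$
By \eqref{resp}, $T>T_U$ is equivalent to
\begin{equation}
\label{goal}
\sum_l(2l+1)\,d_l<0,\qquad d_l=I_l-XU_l .
\end{equation}
One bound holds for every mode. The up mode is $\chi_-^*+A\chi_-$ with $|A|^2=1-\Gamma_l$. Maximizing over $|A|$ and using $1+X\ge e^y$ gives
\begin{equation}
\label{any}
d_l\le N_-\big[1-|A|^2-X(1-|A|)^2\big]\le\frac{N_-}{1+X}\le N_-e^{-y}.
\end{equation}
We use \eqref{any} for modes that pass over the potential barrier or near its top. We shall show that the modes well below the top add little to $I$, and add to $U$ a definite fraction of an exactly summable series. The s-wave is treated separately.

{\bf Bounds on the radial modes:} Our main tool is Appell's third order equation for products of solutions \cite{appell}, together with a positivity argument of the kind used by Hartman \cite{hartman}.

{\underline {\it A comparison principle:}} For a real function $b$ and a solution $\chi$ put
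$$
{\cal K}b=(D^2b)'+4\Omega b'+2\Omega'b,\qquad
H_b[\chi]=b|D\chi|^2-Db\,{\rm Re}(\chi^*D\chi)+(\tfrac12D^2b+\Omega b)|\chi|^2 .
$$
Differentiation gives ${\cal K}N_\pm=0$ and
\begin{equation}
\label{H}
H_b[\chi]'=\tfrac12|\chi|^2{\cal K}b .
\end{equation}
Let $s$ be the real solution with $s=0$, $Ds=1$ at $r$, so that $H_b[s]=b$ there. Integrating \eqref{H} for $N_\pm-b$ gives
\begin{equation}
\label{comp}
N_+(r)=b(r)+\tfrac12\int_r^\infty s^2\,{\cal K}b\,d\tilde r,\qquad
N_-(r)=b(r)-\tfrac12\int_1^r s^2\,{\cal K}b\,d\tilde r .
\end{equation}
The boundary terms vanish if, in the first formula, $r^2b$ is a polynomial in $1/r$ tending to one, and, in the second, $b$ is a polynomial with $b(1)=1$.

Differentiating $\Delta{\cal K}N_-=0$ and treating $DN_-$ in the same way gives
$$
DN_-=-\int_{-\infty}^{\xi}s^2\,(2D\Omega\,DN_-+N_-D^2\Omega)\,d\tilde\xi .
$$
This Volterra equation has an integrable kernel. By iteration, $DN_-\ge0$ on any interval starting at the horizon on which $D\Omega$ and $D^2\Omega$ are nonpositive. Now $-D^2\Omega=\Delta[\lambda(1+6\Delta)-\omega^2r^3(20r-16)]$, and $D\Omega$ vanishes at the horizon. Hence
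\begin{equation}
\label{mono1}
N_-'\ge0\quad\text{for }r\le4/3,\ \lambda\ge10\omega^2 .
\end{equation}
The same argument applies in the variable $x$, starting from infinity. For $r\ge2.2$ we have $V_x\le0$ and $r^7V_{xx}/f=\lambda r(6r^2-20r+15)+12r^2-35r+24\ge0$. Hence
\begin{equation}
\label{mono2}
|\psi_+|_x\le0\quad\text{for }r\ge2.2 .
\end{equation}

{\underline {\it A solvable model:}} Replace $\Omega$ by $\bar\Omega=\omega^2-\lambda\Delta$. This gives the near zone, or $AdS_2\times S^2$, equation, whose ladder operators are known \cite{hui}. Its ingoing solution has the squared modulus
\begin{equation}
\label{series}
\bar N=\sum_{j=0}^lc_j\Delta^j,\qquad c_0=1,\qquad \frac{c_j}{c_{j-1}}=\frac{(4j-2)[\lambda-j(j-1)]}{j(j^2+4\omega^2)},
\end{equation}
as substitution in its Appell equation shows. Since ${\cal K}\bar N=4\omega^2(r^4-1)\bar N'+8\omega^2r^3\bar N\ge0$, \eqref{comp} gives $N_-\le\bar N$. Define $m>0$ by $m(1+4m)=\omega^2$. Then
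\begin{equation}
\label{Nbar}
\bar N\le(2z)^{2l},\qquad \bar N\le e^{2\lambda\Delta/(1+4m)}\le e^{\lambda\Delta/\omega},\qquad \omega^2/\bar N^2\ge\bar\Omega .
\end{equation}
The first bound holds because $\bar N$ is largest at $\omega=0$, where it is a squared Legendre polynomial in $z$. The second uses $(2j-1)(1+4m)\le j^2+4\omega^2$. The third follows by comparing \eqref{series} with the binomial series of $(1-\lambda\Delta/\omega^2)^{-1/2}$.

The model solution that decays at infinity and has amplitude 2 at the horizon is
$$
Y_l=2\bar N^{1/2}\sin\theta,\qquad \theta=\omega\int_\xi^0d\tilde\xi/\bar N .
$$
The identity $(D\mp nz/2)(D\pm nz/2)=D^2-n(n\mp1)\Delta-n^2/4$ gives
$$
k_nY_n=(D+nz/2)Y_{n-1},\qquad k_nY_{n-1}=-(D-nz/2)Y_n,\qquad k_n^2=\omega^2+n^2/4 .
$$
It follows that
$$
J_n\equiv(DY_n)^2+(\omega^2-n^2\Delta)Y_n^2=(DY_{n-1})^2+(\omega^2-n^2\Delta)Y_{n-1}^2 ,
$$
since both equal $k_n^2(Y_n^2+Y_{n-1}^2)-k_nnzY_nY_{n-1}$. Here $J_0=4\omega^2$. Also $J_n\to0$, because $Y_l^2\le4\omega^2\xi^2/\bar N$ and $\bar N$ outgrows every power of $l$. Since $J_l-J_{l+1}=(2l+1)\Delta Y_l^2$,
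\begin{equation}
\label{sum}
\sum_{l\ge n}(2l+1)Y_l^2=\frac{4\omega^2}{\Delta}F_n,\qquad F_n=\frac{J_n}{4\omega^2}.
\end{equation}

To bound $F_n$ we first show that
\begin{equation}
\label{slope}
Y_l>0\quad\text{and}\quad -DY_l/Y_l\ge p\equiv\sqrt{t-4m^2}\qquad\text{wherever } t\equiv(l+1)^2\Delta>4m^2 .
\end{equation}
Since $z^2=1+4\Delta$, the Cauchy-Schwarz inequality gives $2p(m+\sqrt{t\Delta})\le pz\sqrt{t+4m^2}\le tz$. This says $Dp\ge p^2+\bar\Omega$, so $h=\exp(-\int p\,d\xi)$ obeys $D^2h+\bar\Omega h\le0$. The Wronskian $Y_lDh-hDY_l$ vanishes at infinity and grows inward while $Y_l>0$. Hence $Y_l/h$ also grows inward, which proves \eqref{slope}.

By \eqref{slope}, $J_{l+1}\ge Y_l^2\max\{m,\omega^2-(l+1)^2\Delta\}$ at every radius. Therefore
$$
\frac{F_l}{F_{l+1}}\le1+\frac{(2l+1)\Delta}{\max\{m,\omega^2-(l+1)^2\Delta\}}\le\exp\int_{l^2\Delta}^{(l+1)^2\Delta}\frac{dt}{\max\{m,\omega^2-t\}} .
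$$
Multiplying over $l<n$ gives three bounds, the last valid for any $0<u<\omega$:
\begin{equation}
\label{F}
F_n\ge1-\frac{n^2\Delta}{\omega^2},\qquad
\frac1{F_n}\le\prod_{l<n}\Big(1+\frac{(2l+1)\Delta}{m}\Big),\qquad
\frac1{F_n}\le\frac{e^{\max\{0,\,n^2\Delta-u^2\}/m}}{1-u^2/\omega^2}.
\end{equation}

{\underline {\it The s-wave:}} For $l=0$ we have $N_-\le1$ and ${\cal K}r^{-2}=2w$, where $w=3/r^2-4/r^3$. The function $w$ changes sign at $r=4/3$. Its integrals below and above that point are $-1/8$ and $9/8$. We need three estimates.

The first is
\begin{equation}
\label{G0}
\frac{1}{9/8+4\omega^2}\le\frac{\Gamma_0}{4\omega^2}\le1+8\omega .
\end{equation}
Integrating \eqref{H} with $b=r^{-2}$ and $\chi=\chi_-$ gives $4\omega^2/\Gamma_0=4\omega^2+\int_1^\infty N_-w\,dr$, which yields the lower bound. For $\omega\ge0.3$ the upper bound follows from $\Gamma_0\le1$.

For $\omega<0.3$ let $q=(r^2+5r-6+17\ln r)/3$. Then $D^2q=2r^4+2r^2-4r\ge2(r^4-1)$, while \eqref{amp} gives $D^2|\chi_-|\ge-\omega^2(r^4-1)$. Thus $|\chi_-|\ge1-\omega^2q/2$. For $r\ge4$,
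$$
\int_{4/3}^rqw\,d\tilde r\le r+\Big(\frac{11}3-\frac{17}r+\frac{34}{3r^2}\Big)\ln r-\frac{13}{3r}+\frac5{3r^2}+1.76\le2\Big(r-\frac43\Big).
$$
In the last step $\ln r\le r/6+0.7918$ bounds the difference by $4.5-7r/18-13.2/r<0$. Take $r_c=5/(4\omega)$ and $W=\int_{4/3}^{r_c}w\,dr=2(3/4-1/r_c)^2$. By the Cauchy-Schwarz inequality,
$$
\frac{4\omega^2}{\Gamma_0}\ge4\omega^2-\frac18+\frac{[W-\omega^2(r_c-4/3)]^2}{W}\ge1-4.9\omega+9.33\omega^2\ge\frac1{1+8\omega}.
$$

The second estimate is
\begin{equation}
\label{U0}
\frac{4\omega^2}{U_0}\le(r-\tfrac12)^2+2\omega^2r^2(r^2+1)\qquad\text{for }r\ge4/3 .
\end{equation}
Write $-D\chi_+/\chi_+=P-iQ$, where $Q=\omega/N_+$. Since ${\cal K}1\ge0$, $H_1$ of the up mode is at least its horizon value $2\omega^2(2-\Gamma_0)$. Using $QU_0=\omega\Gamma_0$, this reads
$$
4\omega^2/U_0\le P^2+Q^2+2\omega Q+\omega^2r^4 .
$$
For $r\ge4/3$, \eqref{comp} gives $N_+\ge r^{-2}$, so $Q\le\omega r^2$. By \eqref{amp}, $|\chi_+|$ is then concave in $\xi$. It vanishes at $\xi=0$, so $P\le1/|\xi|\le r-1/2$. Finally \eqref{H} gives $H_{r^{-2}}[\chi_+]=|\partial_x\psi_+|^2+(\omega^2-V)|\psi_+|^2\le2\omega^2$. With flux conservation this implies $|\psi_+|_x\le\sqrt V|\psi_+|$, or $P\ge r-1-\sqrt{r-1}\ge-1/4$. This proves \eqref{U0}.

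The third estimate concerns $r\le4/3\le r_c$. Let $b_{r_c}$ be the quadratic Taylor polynomial of $r^{-2}$ in $\xi$ about $r_c$,
$$
b_{r_c}=r_c^{-2}\big[1+2(r_c-1)\eta+(r_c-1)(r_c-2)\eta^2\big],\qquad \eta=\xi(r_c)-\xi(r).
$$
If $x(r_c)-x(r)\le d\le\pi/\omega$ and $S=\sin(\omega d)/(\omega d)$, then
\begin{equation}
\label{N0}
N_+\ge(1-S^2)\,b_{4/3}+S^2\,b_{r_c}.
\end{equation}
Moreover $N_+\ge b_{4/3}$ for every $\omega$.

To see this, compare $N_+=r^{-2}+\int_r^\infty s^2w\,d\tilde r$ with $b_{r_c}=r^{-2}+\int_r^{r_c}(\tilde\xi-\xi)^2w\,d\tilde r$. Where $w<0$ we use $|s|\le\tilde\xi-\xi$. This holds because $s$ is antisymmetric in its two radii and $(D\chi)^2+\omega^2r^4\chi^2$ decreases inward. Where $w>0$ we use $s\ge S(\tilde\xi-\xi)$ up to $r_c$. Indeed the static solution $\psi_0=\tilde r(\tilde\xi-\xi)$ is convex in $\tilde x$. Hence $j=\sin[\omega(\tilde x-x)]/[\omega(\tilde x-x)]$ obeys $(\psi_0^2j_{\tilde x})_{\tilde x}+\omega^2\psi_0^2j\le0$. The ratio $s/(\tilde\xi-\xi)$ obeys the corresponding equality, so it is at least $j$ by Sturm comparison.

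{\underline {\it Incoming modes below the barrier:}} Put $\hat\omega=\omega\max\{1,3r/4\}$ and call a mode {\it opaque} if $\lambda\ge10\hat\omega^2$. For opaque modes we show that
\begin{equation}
\label{mu}
I_l\le\mu_l\equiv\frac{4\omega^2}{(1+0.0929\lambda/\hat\omega^2)B_l^2},\qquad B_l=0.545+0.5\lambda-3.68\hat\omega^2 .
\end{equation}
Take $b=r^{-2}+\beta r^{-4}$ with $\beta=0.45\lambda/\omega^2\ge4.5$. Then
$$
r{\cal K}b=(\lambda-2)\Big[0.4-\frac6r+\frac{\beta(12-14/r)}{r^2}\Big]+\Big[0.8-\frac6r-\frac8{r^2}+\frac{\beta(56-64/r)}{r^3}\Big].
$$
For $r\ge2.2$ the terms containing $\beta$ exceed $25/r^2$ and $120/r^3$, which makes both brackets positive. By \eqref{comp}, $|\psi_+|^2\ge1+\beta/r^2$ there.

By \eqref{mono1} it suffices to prove \eqref{mu} for $r\ge4/3$. Let $r_b=1.65r\ge2.2$. On $[4/3,r_b]$ we have $\Omega\le0$ and $V\ge\omega^2$, so $|\chi_-|$ keeps increasing. Integrating $|\psi_-|_{xx}\ge(V-\omega^2)|\psi_-|$ from $r$, where $|\psi_-|_x\ge f|\chi_-|$, gives
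$$
\frac{|\psi_-|_x(r_b)}{|\chi_-(r)|}\ge1-\frac1{r_b}+\lambda\ln1.65-\omega^2\int_r^{r_b}\frac{\tilde r^2\,d\tilde r}{\tilde r-1}\ge B_l .
$$
The last integral is below $3.68$ at $r=4/3$ and grows more slowly than $r^2$. Evaluating \eqref{wron} at $r_b$ and using \eqref{mono2} gives $1/\Gamma_l\ge1+N_-(r)/\mu_l$. This proves \eqref{mu}. Since $N_-\ge1$, it also gives
\begin{equation}
\label{refl}
1-\Gamma_l/2\ge(1+\mu_l/2)^{-1}.
\end{equation}

{\underline {\it Outgoing modes below the barrier:}} Let $u>0$ solve $u^2+cu=\omega^2$. Here $c=0.77$, or optionally $c=1$ if $\omega^2\le1/5$. Put $\Delta_l=u^2/(\lambda-4.48\omega^2)$. For opaque modes with $r\le4/3$ and $\Delta\ge\Delta_l$ we show that
\begin{equation}
\label{up}
U_l\ge\frac{Y_l^2}{\Lambda_l},\qquad
\Lambda_l=\Big(1+\frac{\mu_l}2\Big)\Big(1+\frac{6.2\,\omega^3}{\lambda^{3/2}}\Big)\Big(1+\frac{4.48\,\omega^2\Delta_l}{m}\Big).
\end{equation}
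The statement remains true if $u$ is increased. By the inequality of arithmetic and geometric means we may therefore also use $u^2=\omega^3/2$ or $u^2=\omega^{5/2}/2$, and $u^2=0.385\,\omega^3$ when $\omega^2\le1/5$.

Define $r_0<1.2$ by $\Delta(r_0)=\Delta_l$, and let $r_1=1/2+0.6\sqrt\lambda/\omega>2.39$. Then $V\ge\omega^2$ on $[1.2,r_1]$. Choose the phase of the up mode so that it is positive at $r_1$. By \eqref{mono2}, its real and imaginary parts are, up to sign, real solutions $v$ with $v\ge0$ and $(rv)_x\le0$ at $r_1$. Their horizon amplitudes obey $\alpha_1^2+\alpha_2^2=4(1-\Gamma_l/2)$. We estimate each such $v$ in four steps. Write $P=-Dv/v$, so that $DP=P^2+\Omega$.

(i) {\it We have $v>0$ and $P\ge0$ on $[r_0,r_1)$.} On $[1.2,r_1)$ this follows from $V\ge\omega^2$. The interval $[1.2,2.2]$ has length $\ell=1+\ln6$ in $x$, and on it $V-\omega^2\ge k^2\equiv V(2.2)-\omega^2$. Since $k\tanh k\ell\ge k-1/(e\ell)$,
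$$
P(1.2)\ge0.2+1.44\,k\tanh k\ell\ge1.44\,k .
$$
On $[r_0,1.2]$ put $t=\ln(\Delta/\Delta_l)$ and $p=cut$. There $r^4-1\le4.48\Delta$, so $\Omega\le\omega^2-u^2e^t$. From $Dp\ge\omega^2-u^2$ and $e^t-1\ge1.5t^2$ we get $Dp\ge p^2+\Omega$. Thus $P\ge p\ge0$ propagates inward once it holds at $r=1.2$. For this it suffices that
$$
\tfrac23c^2\,(0.24\lambda-1.0752\omega^2-u^2)\le0.2336\lambda+0.106-2.0736\omega^2 ,
$$
because the left side is at least $p(1.2)^2$ and the right side is at most $(1.44k)^2$. The right side minus the left increases with $\lambda$. For $c=0.77$ and $\lambda=10\omega^2$ it exceeds $0.133u^2-0.202u+0.106>0$. For $c=1$ and $\lambda=2$ it is at least $0.2532-1.357u-0.691u^2$, which is positive because $u<0.171$.

(ii) {\it Comparison with the model.} Let $h=2\bar N^{1/2}\sin(\theta-\theta_1)$ with $\theta_1=\theta(r_1)$. Since $\Omega\ge\bar\Omega$, Sturm comparison gives $h>0$ and $P_h\equiv-Dh/h\ge P\ge0$ on $[r_0,r_1)$. Hence $v/h$ increases with $r$, and $\theta-\theta_1\le\pi/2$.

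(iii) {\it Normalization at $r_0$.} Put $\bar P=D\bar N/2\bar N\ge0$ and $\bar Q=\omega/\bar N$. By \eqref{H}, $H_{\bar N}[v]$ is at least its horizon value, so
$$
\omega^2\alpha^2\le v^2\bar N\big[(P+\bar P)^2+\bar Q^2+\omega^2(r^4-1)\big],\qquad
4\omega^2=h^2\bar N\big[(P_h+\bar P)^2+\bar Q^2\big].
$$
The last bracket is at least $m$. If $(l+1)^2\Delta\le4m^2$, this follows from $\bar Q^2\ge\bar\Omega$. Otherwise we use in addition $P_h\ge-DY_l/Y_l$ and \eqref{slope}. Therefore $v^2\ge\frac14\alpha^2h^2/(1+4.48\omega^2\Delta_l/m)$ at $r_0$, and by (ii) also beyond $r_0$.

(iv) {\it Replacing $h$ by $Y_l$.} In \eqref{series} $c_1\ge2$, so $\bar N/(1+2\Delta)$ increases. Since $1+2\Delta=(z^2+1)/2$ and $d\xi=2dz/(z^2-1)$, it follows that $z^3\theta$ decreases. For $r\le4/3$ this gives $\theta_1/\theta\le2.68\,\omega^3/\lambda^{3/2}<0.085$, so that $\theta<\pi$. Concavity of the sine gives $h\ge(1-\theta_1/\theta)Y_l$, and hence $h^2\ge Y_l^2/(1+6.2\omega^3/\lambda^{3/2})$.

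Adding the bounds for the two solutions $v$ and using \eqref{refl} proves \eqref{up}.

{\bf Comparison of the two temperatures:} We now prove \eqref{goal}, first for $r\ge4/3$ and then for $r\le4/3$ in three ranges of frequency.

{\underline {\it Away from the horizon:}} Let $r\ge4/3$ and $\zeta=\omega r^2$. Then $y\ge5.49\zeta$ and $\hat\omega\le9\zeta/16$.

A mode with $l\ge1$ that is not opaque has $l<2.38\,\omega r$. Since $\ln2z\le r$, \eqref{any} and \eqref{Nbar} give $d_l\le1$. Since $l(l+2)\le\frac34\lambda^2$, these modes contribute at most $75\hat\omega^4\le4\omega^2\times5.94\zeta^2$ to \eqref{goal}.

For an opaque mode, $(\hat\omega^2+0.0929\lambda)B_l^2$ is log-concave in $\hat\omega^2\in[0,\lambda/10]$ and is smallest at the upper end. By \eqref{mu} these modes contribute at most
$$
4\omega^2\hat\omega^2\sum_{l\ge1}\frac{2l+1}{0.1929\,\lambda\,(0.545+0.132\lambda)^2}\le4\omega^2\times17.1\hat\omega^2\le4\omega^2\times5.42\zeta^2 .
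$$
Here and below, tails are summed with $\sum_{l\ge k}(2l+1)/\lambda^2=1/k^2$.

For the s-wave, \eqref{G0} gives $I_0\le4\omega^2(1+4.5\zeta)$, and \eqref{U0} gives $4\omega^2/U_0\le(r^2-1)(1+4.02\zeta^2)$. It therefore suffices that
$$
gG(y)>(1+4.5\zeta+11.4\zeta^2)(1+4.02\zeta^2).
$$
Now $gG(y)=e^{4\pi\omega}G(y)/G(4\pi\omega)$, and the slope of $\ln G$ lies between $1/2$ and $1$. Hence $gG(y)\ge e^{\min\{y,2\pi\zeta\}}\ge e^{5.49\zeta}$. Expanding to fifth order, the left side exceeds the right by at least $\zeta(0.99-0.35\zeta+9.4\zeta^2-8.1\zeta^3+41\zeta^4)>0$.

{\underline {\it Near the horizon:}} From now on $r\le4/3$. Choose $L$ with $L(L+1)\ge10\omega^2$, and let $n$ be the least $l\ge L$ with $\Delta\ge\Delta_l$. Both $\Delta_l$ and $\Lambda_l$ decrease with $l$. By \eqref{sum}, \eqref{mu} and \eqref{up}, it suffices to show
\begin{equation}
\label{near}
\sum_{l<L}(2l+1)d_l+\sum_{l\ge L}(2l+1)\mu_l<4\omega^2\Big(1+\frac1r\Big)\,g\,G(y)\,\frac{F_n}{\Lambda_n}.
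\end{equation}

{\underline {\it Low frequencies, $\omega\le0.27$:}} Take $L=1$ and $u^2=0.385\,\omega^3$. Then $\Lambda_1\le1.1$, and $\sum_{l\ge1}(2l+1)\mu_l\le4\omega^2\times9\omega^2$. In the coefficient 9, at most $7.2$ comes from $l=1$ and at most $1.8$ from the rest. In this range $g\ge1+2\pi\omega+11\omega^2$, which gives $1+8\omega+9\omega^2\le1.1g$ and $9\omega^2\le0.2g$. With $Z=\min\{1,XN_+\}$ for the s-wave, we have $d_0\le\Gamma_0(1-Z)$. By \eqref{G0}, \eqref{near} follows from
\begin{equation}
\label{low}
Z+(1+1/r)\,G(y)\,F_n>11/9 .
\end{equation}

If $n\ge2$, then $n^2\Delta\le4\Delta_1<\omega^2/4$. So $F_n>3/4$ by \eqref{F}, and \eqref{low} holds.

If $n=1$, then $F_1=1-\Delta\sin^2(\omega\xi)/\omega^2\ge1-\sigma$. Here $\sigma=\Delta\xi^2=\xi^2/[4\sinh^2(\xi/2)]$ increases with $r$ and stays below $0.855$. For $|\xi|\ge3.7$ the left side of \eqref{low} exceeds $1.975\times0.64>11/9$. For $Z=1$ it exceeds $1+1.75\times0.145>11/9$.

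There remains the case $Z=XN_+$ with $\ln4\le|\xi|\le3.7$, where $r>1.025$ and $x>-2.65$. On this interval $b_{4/3}\ge0.055\xi^2$, and $b_{r_c}\ge K\xi^2$ with $K$ as listed below. Each difference is concave in $\xi$, so it is enough to check the two ends. By \eqref{N0},
$$
gN_+/\xi^2\ge0.055g+(K-0.055)\,gS^2\ge\kappa .
$$
Since $g$ increases and $gS^2$ is log-concave in $\omega$, a valid $\kappa$ is found from the ends of each frequency interval:
$$
\begin{array}{c|cccc}
\omega&r_c&K&d&\kappa\\ \hline
(0,\,0.08]&10&0.72&14.85&0.69\\
{}[0.08,\,0.16]&5&0.50&9.04&0.57\\
{}[0.16,\,0.27]&3&0.29&6.35&0.40
\end{array}
$$
The left side of \eqref{low} is at least $(1+1/r)e^{y/2}[1-(1-\kappa)\sigma]$. In the first row this exceeds $1.75\times0.73$. In the other two rows $(1+1/r)e^{y/2}$ increases with $r$, so the second row gives more than $2\times0.63$. For the third row divide the interval at $r=1.1$ and $r=1.17$. The three pieces give more than $2.07\times0.62$, $2.35\times0.55$ and $2.68\times0.48$. All these numbers exceed $11/9$.

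{\underline {\it Intermediate frequencies, $0.27\le\omega\le\sqrt2$:}} We cover this range by the five intervals in Table \ref{tab}, each with a fixed $L$ and a fixed monomial $u^2$. Throughout, including in $\Lambda_l$, we replace $\mu_l$ by the larger quantity $\bar\mu_l=6.57\,\omega^3/(\sqrt\lambda\,B_l^2)$. Since $\lambda^2\bar\mu_l$ decreases for $l\ge2$,
$$
\sum_{l\ge L}(2l+1)\mu_l\le\tau\equiv(2L+1)\bar\mu_L+(L+2)^2\bar\mu_{L+1}.
$$
Put $\epsilon=(r^2-1)/2=y/(8\pi\omega)$. Then $\Delta\le\epsilon(1+\epsilon/2)$, $\Delta\le8\epsilon/7$ and $1+1/r=2\epsilon/\Delta$. We also use $g\ge4\pi\omega$.

Suppose first that $n=L$. Let $\nu$ be the value of $2L(L-1)/(1+4m)$ at the lower end of the interval. By \eqref{any} and \eqref{Nbar}, the first sum in \eqref{near} is at most $L^2e^{8\nu\epsilon/7-y}$. By the second bound in \eqref{F}, \eqref{near} holds if $\rho_1<1$, where
\begin{gather}
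\rho_1=\frac{(C_1+C_2\tau)\Lambda_L}{32\pi\omega^3},\qquad
C_1=L^2\max_{y\ge0}\big(\Pi\,e^{8\nu\epsilon/7-y}\big),\qquad C_2=\max_{y\ge0}\Pi,\label{rho1}\\
\Pi=\frac{1+\epsilon/2}{G(y)}\prod_{l<L}\Big[1+\frac{(2l+1)\,\epsilon\,(1+\epsilon/2)}{m}\Big].\nonumber
\end{gather}
Both functions being maximized are elementary and log-concave in $y$, so each has a single maximum.

Suppose next that $n>L$. Then $\Delta<\Delta_{n-1}\le\Delta_L<0.07$, which gives
$$
n^2\Delta-u^2\le4.48\,\omega^2\Delta+(L+1)\Delta_L .
$$
On each interval $L(L-1)\le13\omega^2$, and $y\ge7\pi\omega\Delta$, so $d_l\le1$ for $l<L$. Also $\epsilon\ge0.95\Delta$ and $(1+\epsilon/2)/G(y)\le e^{-(4\pi\omega-1/2)\epsilon}$. For $\omega\ge0.27$ we have $4.48(1+4m)-0.95(4\pi\omega-1/2)<3$. By the third bound in \eqref{F}, \eqref{near} holds if $\rho_2<1$, where
\begin{equation}
\label{rho2}
\rho_2=\frac{(L^2+\tau)\,\Lambda_{L+1}}{32\pi\omega^3\,(1-u^2/\omega^2)}\exp\Big[\Big(\frac{L+1}{m}+3\Big)\Delta_L\Big].
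\end{equation}

Only the ends of each interval need to be checked. The following are log-convex functions of $\ln\omega$: powers of $\omega$, $\epsilon$ at fixed $y$, $1/m=(1+\sqrt{1+16\omega^2})/(2\omega^2)$, $1/B_l$, $\Delta_l$ and $1/(1-u^2/\omega^2)$. Log-convexity is preserved by sums, products, exponentials and suprema. Thus $\rho_1$ and $\rho_2$ are log-convex in $\ln\omega$, and each is largest at an end. Table \ref{tab} shows that all the end values are below one.

\begin{table}[h]
\caption{\label{tab}The quantities in \eqref{rho1} and \eqref{rho2} at the two ends of each interval, rounded upward.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$L$&$u^2$&$\omega$&$C_1$&$C_2$&$\tau$&$\Lambda_L$&$\Lambda_{L+1}$&$\rho_1$&$\rho_2$\\ \hline
1&$0.385\,\omega^3$&0.27&1.15&2.48&0.213&1.10&1.02&0.94&0.83\\
&&$1/\sqrt5$&1&1.07&2.18&1.92&1.11&0.72&0.84\\
2&$\omega^3/2$&$1/\sqrt5$&6.32&4.78&0.233&1.12&1.05&0.93&0.80\\
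&&0.7&4&1.29&1.98&1.85&1.24&0.36&0.66\\
3&$\omega^3/2$&0.7&13.6&4.62&0.368&1.24&1.12&0.56&0.66\\
&&1&9&1.36&2.40&2.27&1.49&0.28&0.82\\
4&$\omega^{5/2}/2$&1&20.4&3.74&0.588&1.49&1.28&0.34&0.71\\
&&1.25&16&1.58&2.01&2.32&1.66&0.23&0.82\\
5&$\omega^{5/2}/2$&1.25&33.2&4.11&0.658&1.66&1.41&0.31&0.74\\
&&$\sqrt2$&25.5&2.27&1.26&2.11&1.66&0.22&0.80
\end{tabular}
\end{ruledtabular}
\end{table}

{\underline {\it High frequencies, $\omega>\sqrt2$:}} Take the smallest allowed $L$, and let $u^2+0.77u=\omega^2$. Then $L\ge5$ and $L^2\le12.5\omega^2$. For $l<L$ we have $d_l\le e^{10\omega\Delta-y}$, and for $l\ge L$ we have $\mu_l\le0.31$. Put $\beta_0=0.545-3.68\omega^2<0$. Since $B_l^2\ge(\beta_0+l^2/2)(\beta_0+(l+1)^2/2)$, the sum over opaque modes telescopes:
$$
\sum_{l\ge L}(2l+1)\mu_l\le\frac{8\omega^2}{1.929\,(\beta_0+L^2/2)}\le\frac{0.415\,L(L+1)}{0.545+0.132L(L+1)-L/2}\le6.3 .
$$

If $\Delta\ge0.1$, the s-wave alone outweighs all other modes. Here $y\ge2.407\omega>3.4$ and $N_+\ge b_{4/3}\ge9/16$, while $\Gamma_0\ge0.876$ by \eqref{G0}. Hence $d_0\le-\Gamma_0(9X/16-1)<-13$. Since $10\omega\Delta\le0.455y$, the other modes contribute at most $12.5\,\omega^2e^{-1.31\omega}+6.3<11$.

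If $\Delta\le0.1$, then $1+1/r\ge1.916$ and $y\ge24\omega\Delta$. For $\omega>\sqrt2$ we have
$$
u^2\ge0.58\,\omega^2,\qquad m\ge0.4193\,\omega,\qquad (1-u^2/\omega^2)^{-1}\le1.7\,\omega .
$$
The inequality $n(n-1)\Delta\le u^2+4.48\omega^2\Delta$ holds for $n>L$ by the definition of $n$. It holds for $n=L$ because $L(L-1)<10\omega^2$. As $n\ge5$, it implies $n\Delta/m\le3.21\sqrt\Delta$. Therefore
$$
1/F_n\le1.7\,\omega\,e^{10.7\omega\Delta+3.21\sqrt\Delta},\qquad \Lambda_n\le1.39\,(1+10.7\omega\Delta).
$$
The left side of \eqref{near} divided by the right side is thus at most
$$
0.307\,e^{3.21\sqrt\Delta-4.6\omega\Delta}+0.155\,\frac{1+1.07\omega}{\omega^2}\,e^{3.21\sqrt\Delta-1.3\omega\Delta}.
$$
Both terms decrease with $\omega$. At $\omega=\sqrt2$ and $\Delta\le0.1$ they are below $0.46$ and $0.45$, so their sum is less than one. This completes the proof of \eqref{goal}, and hence of \eqref{main}.

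{\bf Summary:} We have proved that a weakly coupled static detector outside a four dimensional Schwarzschild black hole in the Unruh vacuum settles at a higher temperature than an equally accelerated detector in the Minkowski vacuum. This holds at every radius and for every gap. An accelerometer and the steady population of one two level system therefore suffice to tell the two situations apart. No knowledge of the mass, the coupling or the greybody factors is needed. The result concerns the ratio of the two transition rates, and we make no claim about either rate separately.

Equation \eqref{main} also says how the equivalence principle is recovered at the horizon: $0<T/T_U-1<(R/2M)^2-1$, uniformly in the gap. In particular the constant in the lower bound cannot be increased. The bound is approached far from the hole as well. The zero gap rates of \cite{hms} amount to $I/U\to\Delta$, which gives
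$$
T\longrightarrow\frac{a/2\pi}{1-2M/R+4M^2/R^2}\qquad\text{as }E\to0 .
$$

Finally, the inequality does not follow from the presence of a regular horizon alone. For a Reissner-Nordstr\"om black hole with $8M^2/9<Q^2<M^2$ one has $f''>0$ at the outer horizon. Just outside it $T_U>T_H>T$, and the comparison is reversed.

\end{document}
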